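\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NP}{\ensuremath{\mathbb{NP}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\begin{document}

\title{Dominating Induced Matchings in $P_8$-Free Graphs:\\ A Short Proof That Works for Every $P_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A {\em dominating induced matching} ({\em d.i.m.}) of a graph $G$ is a set $M$ of edges such that each edge of $G$ meets precisely one member of $M$. Deciding whether there is one is the \NP-complete {\em DIM} problem, also called {\em Efficient Edge Domination}. Brandst\"adt and Mosca solved its weighted version in polynomial time for $P_8$-free graphs, that is, for graphs without a chordless path on eight vertices.

We give a short proof of their theorem. The algorithm guesses an edge of the matching, deletes vertices that cannot be matched, and recurses on the remaining components. One application of Ramsey's theorem shows that the recursion has bounded depth. The same proof gives polynomial time for $P_k$-free graphs for every fixed $k$.
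\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite simple graph. Biggs \cite{Biggs} studied vertex sets that meet every closed neighborhood exactly once; they are known as {\em perfect codes} or {\em efficient dominating sets}. Applied to the line graph of $G$, this notion gives the sets $M \subseteq E$ such that each edge of $G$ meets precisely one member of $M$. Such a set is a {\em dominating induced matching} ({\em d.i.m.}) of $G$. The {\sc Dominating Induced Matching} (DIM) problem, or {\sc Efficient Edge Domination} problem, is to decide whether $G$ has a d.i.m. In {\em weighted DIM}, the edges carry weights, and one has to find a d.i.m.\ of least total weight or report that there is none.

DIM is \NP-complete \cite{GSSH}, and much work has gone into classes with a forbidden induced subgraph. Write $P_k$ for the chordless path on $k$ vertices, and $S_{a,b,c}$ for the tree formed by three paths of lengths $a,b,c$ with a common end. Polynomial algorithms are known when the forbidden subgraph is $S_{1,1,1}$ \cite{CKL}, $S_{1,2,3}$ \cite{KLP} or $S_{2,2,2}$ \cite{HLRZW}, among others. Hertz, Lozin, Ries, Zamaraev and de Werra \cite{HLRZW} conjectured that the same holds for every $S_{a,b,c}$, and hence for every $P_k$.

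For paths, Brandst\"adt and Mosca obtained linear time for $P_7$-free graphs \cite{BM7} and polynomial time for weighted DIM on $P_8$-free graphs \cite{BM8}. They later solved DIM for $P_9$-free \cite{BM9} and $P_{10}$-free graphs \cite{BM10}. We know of no earlier polynomial algorithm for $k \ge 11$. The proof in \cite{BM8} first removes diamonds and butterflies. It then fixes an edge of the matching and determines, in a long sequence of lemmas, the structure of the five distance levels around that edge.

\medskip

In this paper we prove the theorem of \cite{BM8} without that analysis, and for $P_k$-free graphs with any fixed $k$ (Theorem~\ref{thm:main}). The proof has two lemmas, and the only result it quotes is Ramsey's theorem.

Several ingredients come from earlier work. Guessing an edge and following up the consequences is the starting point of \cite{BM7,BM8}. The deletion rules in Section~\ref{sec:basic} are the propagation rules of Cardoso and Lozin \cite{CL}; see also \cite{LMS}, and \cite{BM9}, where they are combined with recursion on components. Following a path through nested components is in the spirit of Gy\'arf\'as \cite{Gyarfas}. The coloring of $4$-element sets in Section~\ref{sec:structure} is adapted from Galvin, Rival and Sands \cite{GRS}, who showed that a long path forces a long chordless path or a large complete bipartite subgraph.

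What we add is a way to make these fit together. If each guess is made as close as possible to the previous one, then a deep recursion traces a long path. The deletion rules exclude the complete bipartite outcome along this path, so a long chordless path must appear.

\section{Definitions and Basic Properties}\label{sec:basic}

\subsection{Basic notions}

Put $n=|V|$ and $m=|E|$. Isolated vertices do not affect the problem, so we assume throughout that $G$ has none. Edge weights may be arbitrary rational numbers or $\infty$; we only add and compare them.

We write $N(v)$ for the set of neighbors of $v$ in $G$. Edges are regarded as two-element vertex sets. For an edge $f=xy$, put $N[f]:=N(x) \cup N(y)$ and $N(f):=N[f] \setminus f$. Two vertices {\em see} each other if they are adjacent. The subgraph induced by $R \subseteq V$ is $G[R]$, and we identify its components with their vertex sets. A path may consist of a single vertex. The graph $G$ is {\em $P_k$-free} if no induced subgraph of $G$ is a $P_k$.

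A matching $M$ {\em covers} the vertices on its edges, and $V(M)$ is the set of these vertices. It is {\em induced} if each covered vertex has exactly one covered neighbor.

\begin{observation}\label{obs:dim}
A set $M \subseteq E$ is a d.i.m.\ if and only if it is an induced matching and $V \setminus V(M)$ is independent.
\end{observation}

\noindent
{\bf Proof.} A d.i.m.\ is a matching, since each of its edges meets itself. If $M$ is a matching, then an edge outside $M$ meets as many edges of $M$ as it has covered ends. So $M$ is a d.i.m.\ exactly when no edge outside $M$ has two covered ends and no edge has two uncovered ends.
\qed

\subsection{Subproblems and forced vertices}

For $R \subseteq V$, an {\em $R$-solution} is an induced matching $M$ with $V(M) \subseteq R$ such that
\begin{equation}\label{eq:solution}
N(v) \subseteq V(M) \mbox{ for every } v \in R \setminus V(M).
\end{equation}
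Note that $N(v)$ is taken in the whole graph $G$. By Observation~\ref{obs:dim}, the $V$-solutions are the d.i.m.s of $G$. The {\em boundary} of $R$ is
\[
\partial R := \{v \in R : v \mbox{ has a neighbor outside } R\}.
\]
We call $R$ {\em reduced} if every vertex of $R$ has at most one neighbor in $\partial R$.

\begin{observation}\label{obs:rules}
Let $R \subseteq V$.
\begin{itemize}
\item[$(i)$] Every $R$-solution covers all of $\partial R$.
\item[$(ii)$] No $R$-solution covers a vertex with two neighbors in $\partial R$.
\item[$(iii)$] For $v \in R \setminus \partial R$, the $R$-solutions not covering $v$ are exactly the $(R \setminus \{v\})$-solutions.
\item[$(iv)$] The $R$-solutions are exactly the unions of one $C$-solution for each component $C$ of $G[R]$.
\end{itemize}
\end{observation}

\noindent
{\bf Proof.} $(i)$: By (\ref{eq:solution}), an uncovered vertex of $R$ has all its neighbors in $R$.

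$(ii)$: Both neighbors are covered by $(i)$, and the matching is induced.

$(iii)$: An $R$-solution not covering $v$ is an $(R \setminus \{v\})$-solution by definition. Conversely, $v \notin \partial R$ gives $N(v) \subseteq \partial (R \setminus \{v\})$. So by $(i)$, every $(R \setminus \{v\})$-solution satisfies (\ref{eq:solution}) at $v$ as well.

$(iv)$: There are no edges between different components. Hence both being an induced matching and condition (\ref{eq:solution}) can be checked in each component separately.
\qed

\medskip

The following step works out the consequences of putting an edge $f$ of $G[R]$ into an $R$-solution. It maintains a set $S$, initially $S:=R$. To {\em discard} a vertex $v \in S$ means: if $v$ is in the current boundary $\partial S$, then STOP with failure; otherwise set $S:=S \setminus \{v\}$.

\medskip

\noindent
{\bf Reduction-Step-($R,f$).}
\begin{enumerate}
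\item Discard the vertices of $N(f) \cap R$, one after another.
\item While some vertex of $S$ has two neighbors in $\partial S$, discard such a vertex.
\item Return $S$.
\end{enumerate}

\begin{lemma}\label{lem:reduction}
If Reduction-Step-$(R,f)$ fails, then no $R$-solution contains $f$. If it returns $S$, then:
\begin{itemize}
\item[$(i)$] $f$ is a component of $G[S]$, and every component of $G[S]$ is reduced.
\item[$(ii)$] The $R$-solutions containing $f$ are exactly the sets $\{f\} \cup \bigcup_C M_C$, where $C$ ranges over the other components of $G[S]$ and $M_C$ is a $C$-solution.
\end{itemize}
\end{lemma}

\noindent
{\bf Proof.} We claim that, throughout, the $R$-solutions containing $f$ are the $S$-solutions containing $f$. This is true initially. Let $v$ be the next vertex to be discarded. No $S$-solution containing $f$ covers $v$: in Step 1 because solutions are induced matchings, and in Step 2 by Observation~\ref{obs:rules}~$(ii)$. If $v \in \partial S$, then by Observation~\ref{obs:rules}~$(i)$ no $S$-solution contains $f$, which justifies the failure. Otherwise the claim is preserved, by Observation~\ref{obs:rules}~$(iii)$.

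$(i)$: After Step 1, $f$ is a component of $G[S]$. Each of its ends then has just one neighbor in $S$ and is not discarded in Step 2. The final set $S$ is reduced. So is each component $C$ of $G[S]$, because $\partial C=C \cap \partial S$.

$(ii)$: This follows from the claim and Observation~\ref{obs:rules}~$(iv)$, since $\{f\}$ is a solution for the component $f$.
\qed

\section{The Structure of Nested Reduced Sets in $P_k$-Free Graphs}\label{sec:structure}

A {\em chain} of length $d$ consists of reduced sets $R_1 \supseteq \ldots \supseteq R_d$ and vertices $b_i \in R_i$, $1 \le i \le d$, such that for each $i<d$,
\begin{equation}\label{eq:chain}
G[R_i \setminus R_{i+1}] \mbox{ contains a path from } b_i \mbox{ to a neighbor of } b_{i+1}.
\end{equation}

We use Ramsey's theorem \cite{Ramsey} in the following form. For all positive integers $c$ and $h$ there is an integer $\rho(c,h)$ such that, whenever $d \ge \rho(c,h)$ and the $4$-element subsets of $\{1,\ldots,d\}$ are colored with at most $c$ colors, some $h$-element subset has all its $4$-element subsets of the same color.

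\begin{lemma}\label{lem:chain}
Let $k \ge 5$. In a $P_k$-free graph, every chain has length less than $\rho(k^2,k+1)$.
\end{lemma}

\noindent
{\bf Proof.} Suppose that a chain has length $d \ge \rho(k^2,k+1)$. For $i<j$, joining the paths given by (\ref{eq:chain}) yields a path in $G[R_i \setminus R_j]$ from $b_i$ to a neighbor of $b_j$. Let $Q(i,j)$ be a shortest such path, with its vertices numbered starting from $b_i$. It is chordless, so it has at most $k-1$ vertices.

Color each set of four indices $i<j<i'<j'$ as follows. If there is an edge between $Q(i,j)$ and $Q(i',j')$, choose as color a pair $(\alpha,\beta)$ such that the $\alpha$-th vertex of $Q(i,j)$ sees the $\beta$-th vertex of $Q(i',j')$. Otherwise use color $0$. This takes at most $(k-1)^2+1 \le k^2$ colors. Hence there are indices $i_1<\ldots<i_{k+1}$ all of whose $4$-element subsets have the same color.

Put $Q_s:=Q(i_s,i_{s+1})$ for $1 \le s \le k$. These paths are pairwise disjoint, as $Q_s$ lies in $R_{i_s} \setminus R_{i_{s+1}}$. The last vertex of $Q_s$ sees the first vertex of $Q_{s+1}$. For $s' \ge s+2$, the indices $i_s,i_{s+1},i_{s'},i_{s'+1}$ are distinct, so the common color applies to $Q_s$ and $Q_{s'}$.

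\medskip

\noindent
{\bf Case 1.} The common color is $0$.

The vertices of $Q_1,\ldots,Q_k$ induce a connected subgraph in which there are no edges between non-consecutive $Q_s$. A shortest path from $Q_1$ to $Q_k$ in this subgraph is chordless and meets every $Q_s$. It therefore has at least $k$ vertices, a contradiction.

\medskip

\noindent
{\bf Case 2.} The common color is $(\alpha,\beta)$.

Let $p,p'$ be the $\alpha$-th vertices of $Q_1,Q_2$, and let $q,q'$ be the $\beta$-th vertices of $Q_4,Q_5$. Then $q \neq q'$, and both $p$ and $p'$ see both $q$ and $q'$. The set $R:=R_{i_2}$ contains $p',q,q'$ but not $p$. Thus $q,q' \in \partial R$, and $p' \in R$ has two neighbors in $\partial R$. This is impossible, since $R$ is reduced.
\qed

\section{A Polynomial-Time Algorithm for DIM on $P_k$-Free Graphs}\label{sec:algorithm}

The procedure below tries each edge that contains or sees a given vertex $b$, reduces, and solves the remaining components separately.

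\medskip

\noindent
{\bf Procedure DIM-in-($R,b$)}

\medskip

\noindent
{\bf Given:} A reduced set $R \subseteq V$ with $G[R]$ connected, and a vertex $b \in R$.

\noindent
{\bf Task:} Return an $R$-solution of least weight, or report that there is none.

\begin{enumerate}
\item For each edge $f$ of $G[R]$ with $b \in N[f]$:
\begin{enumerate}
\item[(a)] Apply Reduction-Step-($R,f$). If it fails, go on to the next $f$. Otherwise let $S$ be the set returned.
\item[(b)] For each component $C \neq f$ of $G[S]$, choose a vertex $b_C \in C$ nearest to $b$ in $G[R]$, and call DIM-in-($C,b_C$).
\item[(c)] If each of these calls returns a solution $M_C$ (in particular, if there are no calls), record $\{f\} \cup \bigcup_C M_C$ as a candidate.
\end{enumerate}
\item Return a candidate of least weight. If there is no candidate, report that there is no $R$-solution.
\end{enumerate}

\begin{theorem}\label{thm:procedure}
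Procedure DIM-in-$(R,b)$ is correct. For each fixed $k$, it takes polynomial time when $G$ is $P_k$-free.
\end{theorem}

\noindent
{\bf Proof.} By Lemma~\ref{lem:reduction}~$(i)$, each set $C$ in Step 1(b) is reduced and disjoint from $N[f]$. So the recursive calls have valid inputs, and
\begin{equation}\label{eq:progress}
C \subseteq R \setminus \{b\}.
\end{equation}

We prove correctness by induction on $|R|$. Since $b$ is not isolated in $G$, by (\ref{eq:solution}) every $R$-solution covers $b$ or a neighbor of $b$. It therefore contains one of the edges $f$ tried in Step 1. The recursive calls are correct by (\ref{eq:progress}) and induction. By Lemma~\ref{lem:reduction}, a candidate is then recorded for $f$ exactly when some $R$-solution contains $f$, and this candidate is a lightest $R$-solution containing $f$. Hence Step 2 gives the right answer.

For the running time we may assume $k \ge 5$, since a $P_k$-free graph is also $P_{k+1}$-free. Consider calls with inputs $(R_1,b_1),\ldots,(R_d,b_d)$, each made by the preceding one. The sets $R_i$ are reduced and nested, and $b_i \notin R_{i+1}$ by (\ref{eq:progress}). As $b_{i+1}$ is a vertex of $R_{i+1}$ nearest to $b_i$ in $G[R_i]$, a shortest path from $b_i$ to $b_{i+1}$ in $G[R_i]$ meets $R_{i+1}$ only in its last vertex. Removing that vertex gives (\ref{eq:chain}). So the inputs form a chain, and Lemma~\ref{lem:chain} gives $d<\rho:=\rho(k^2,k+1)$.

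Each call makes at most $mn$ direct recursive calls, and the rest of its work takes polynomial time. There are thus at most $(mn)^{\rho}$ calls in all, and $\rho$ depends only on $k$.
\qed

\medskip

\noindent
{\bf Algorithm DIM-$P_k$}

\medskip

\noindent
{\bf Given:} An edge-weighted $P_k$-free graph $G$, from which isolated vertices have been removed.

\noindent
{\bf Task:} Return a d.i.m.\ of $G$ of least weight, or report that there is none.

\begin{enumerate}
\item[(a)] For each component $R$ of $G$, pick any $b \in R$ and call DIM-in-($R,b$).
\item[(b)] If every call returns a solution, return the union of these solutions. Otherwise report that $G$ has no d.i.m.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every fixed $k$, and in particular for $k=8$, Algorithm DIM-$P_k$ solves weighted DIM on $P_k$-free graphs in polynomial time.
\end{theorem}

\noindent
{\bf Proof.} A component of $G$ has empty boundary and is therefore reduced. The d.i.m.s of $G$ are the $V$-solutions, so the statement follows from Observation~\ref{obs:rules}~$(iv)$ and Theorem~\ref{thm:procedure}.
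\qed

\medskip

If the least weight is $\infty$, then $G$ has no d.i.m.\ of finite weight, so this also covers the formulation used in \cite{BM8}. The exponent in our time bound is a Ramsey number and is very large already for $k=8$; we claim no improvement on the running times of the earlier algorithms.

\end{document}
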